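\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathcal H}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\renewcommand{\k}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\weakstar}{\stackrel{*}{\rightharpoonup}}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1}:}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
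\numberwithin{equation}{section}

\title[The selection principle for capillarity soap films]{Plateau borders and the selection principle\\ for capillarity soap films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the model of King, Maggi and Stuvard, the least energy of a soap film of volume $\e$ tends to twice the least area $\ell$ in Plateau's problem. We prove, in every dimension, that it equals $2\ell-2\sqrt{c_*L\e}+o(\sqrt\e)$, where $c_*=\sqrt3-\pi/2$ and $L$ is the largest measure of the triple junction set of a Plateau minimizer. Only minimizers attaining $L$ arise as limits and, if $L>0$, the liquid spreads uniformly along their junctions. When all Plateau minimizers are smooth and no test loop lies close to one of them, we find the term of order $\e^2$ and the corresponding selection rule.
\end{abstract}

\maketitle
\tableofcontents

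\section{Introduction}

\subsection{Overview} Where three sheets of a soap film meet, the film swells into a channel of liquid, called a Plateau border. Plateau's problem, whose solutions have no volume, cannot see these channels. The capillarity model of King, Maggi and Stuvard \cite{KMS1} can. Given a wire frame in $\R^{n+1}$, it asks for the least boundary area $\psi(\e)$ of a region of volume $\e$ whose boundary meets every loop in a given family.

The convergence theorem \cite[Theorem 1.9]{KMS1} states that $\psi(\e)\to2\ell$ as $\e\to0^+$, where $\ell$ is the least area in the corresponding Plateau problem, and that minimizers subconverge to a solution of that problem, counted twice. It gives no rate, and it does not say which solutions arise. Conjectural answers are proposed in \cite[Examples 1.1--1.3]{KMS1}. Informally, we prove the following.

\medskip\noindent{\bf Expansion and selection (Theorems \ref{thm exp} and \ref{thm sel})}: {\it The difference $\psi(\e)-2\ell$ has a sharp expansion at order $\sqrt\e$. Capillarity selects the Plateau minimizers with the largest triple junction set, and distributes the liquid uniformly along this set.}

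\medskip\noindent{\bf The smooth case (Theorem \ref{thm smooth})}: {\it If all Plateau minimizers are smooth, the correction has order $\e^2$, and the selection is governed by the Jacobi operator.}

\begin{example}[The Plateau border]\label{ex border}
Let $\Delta_r\subset\R^2$ be the curvilinear triangle enclosed by three mutually tangent circles of radius $r$. Its perimeter is $\pi r$ and its area is $c_*r^2$, where
\[
c_*=\sqrt3-\frac\pi2\,.
\]
Placed on a triple junction, with its cusps on the three rays, it swallows three segments of length $r/\sqrt3$, each counted twice. The energy drops by $2\sqrt3\,r-\pi r=2c_*r$. Along a junction of measure $L$, the volume $\e=c_*r^2L$ thus saves the energy $2\sqrt{c_*L\e}$.

This computation is classical in the physics of foams \cite{WH}. The difficulty is to show that nothing does better. A junction could oscillate or split at any scale between $\sqrt\e$ and $1$, and liquid could collect on the wire or at deeper singularities, which are not classified in high dimension.
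\end{example}

\subsection{Statements of the results}\mbox{}

\medskip\noindent{\bf Plateau's problem}: Let $n\ge1$, let $W\subset\R^{n+1}$ be compact, and let $\Om=\R^{n+1}\setminus W$ be a connected open set with smooth boundary. Let $\C$ be a non-empty family of smooth embedded loops in $\Om$, closed under homotopy. A relatively closed subset of $\Om$ is {\bf spanning} if it meets every loop of $\C$. As in \cite{HP,DGM}, we set
\[
\ell=\inf\{\H^n(S):S\text{ is spanning}\}\,,
\]
and we assume that $\ell<\infty$. In particular no loop of $\C$ is contractible. Let $\M$ be the set of minimizers $S$, normalized by $S=\Om\cap\spt(\H^n\llcorner S)$. Let $Y(S)$ be the set of points of $S$ with a tangent cone made of three half-hyperplanes at $120^\circ$, and let
\[
L=\sup_{S\in\M}\H^{n-1}(Y(S))\,.
\]

\noindent{\bf The capillarity problem}: Let $\E$ be the class of open sets $E\subset\Om$ with $\H^n(\Om\cap\pa E)=P(E;\Om)<\infty$, and let
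\[
\psi(\e)=\inf\{\H^n(\Om\cap\pa E):E\in\E\,,\ |E|=\e\,,\ \Om\cap\pa E\text{ is spanning}\}\,.
\]
To describe collapsed films we use the class $\KK$ of pairs $(K,E)$ such that $K$ is relatively closed in $\Om$ and $\H^n$-finite, $E\subset\Om$ is open, $\Om\cap\pa E\subset K$, and $K\cup E$ is spanning. We set
\[
\mu_{K,E}=\H^n\llcorner(\Om\cap\pa^*E)+2\,\H^n\llcorner(K\setminus\pa^*E)\,,\qquad\F(K,E)=\mu_{K,E}(\Om)\,.
\]
This class contains the generalized minimizers of \cite{KMS1}. A competitor $E$ for $\psi(\e)$ gives the pair $(\Om\cap\pa E,E)\in\KK$, with the same energy.

\begin{remark}
In \cite{KMS1} competitors are only asked to have rectifiable boundary. Taken literally, this class is too large. A union of tiny balls accumulating on $S\in\M$ has spanning boundary, of area as close to $\ell$ as we wish, so the limit $2\ell$ would fail. The condition $\H^n(\Om\cap\pa E)=P(E;\Om)$ excludes such sets. No result of \cite{KMS1} is used below.
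\end{remark}

\noindent{\bf Expansion and selection}: The first two theorems require no further assumptions.

\begin{theorem}[Sharp expansion]\label{thm exp}
The supremum $L$ is finite and attained, and
\[
\psi(\e)=2\ell-2\sqrt{c_*\,L\,\e}+o(\sqrt\e)\qquad\text{as }\e\to0^+\,.
\]
\end{theorem}

\begin{theorem}[Selection principle]\label{thm sel}
Let $(K_j,E_j)\in\KK$ satisfy $|E_j|=\e_j\to0^+$ and $\F(K_j,E_j)\le\psi(\e_j)+o(\sqrt{\e_j})$. Then, along a subsequence, $\mu_{K_j,E_j}\weakstar2\,\H^n\llcorner S$ for some $S\in\M$ with $\H^{n-1}(Y(S))=L$. If $L>0$, then also
\begin{equation}\label{equi}
\frac{1_{E_j}\,dx}{\e_j}\weakstar\frac{\H^{n-1}\llcorner Y(S)}{L}\qquad\text{as Radon measures in }\R^{n+1}\,.
\end{equation}
\end{theorem}

\noindent{\bf The smooth case}: We call $S\in\M$ {\bf smooth} if $\overline S$ is a smooth compact hypersurface, with boundary $\pa S=\overline S\cap\pa\Om$, meeting $\pa\Om$ orthogonally. We then set
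\begin{gather*}
\mathcal Q_S(g)=\int_S|\nabla g|^2-|{\rm II}_S|^2g^2+\int_{\pa S}{\rm II}_W(\nu_S,\nu_S)\,g^2\,,\\
q(S)=\inf\Big\{\mathcal Q_S(g):g\in H^1(S)\,,\ g\ge0\,,\ \int_Sg=\frac12\Big\}\,,
\end{gather*}
where the second fundamental form ${\rm II}_W$ of $\pa W$ is non-negative for convex $W$. The following condition is imposed in \cite{KMS1} on one minimizer:
\begin{equation}\label{noloop}
\text{for some $\eta>0$, no loop of $\C$ lies in the $\eta$-neighborhood of $S$}\,.
\end{equation}

\begin{theorem}[Second order expansion]\label{thm smooth}
If $n\le6$ and $L=0$, then every $S\in\M$ is smooth. In any dimension, if every $S\in\M$ is smooth and satisfies \eqref{noloop}, then $q_*=\inf_\M q$ is attained, and
\[
\psi(\e)=2\ell+q_*\,\e^2+o(\e^2)\,.
\]
In this case, if $(K_j,E_j)\in\KK$, $|E_j|=\e_j\to0^+$ and $\F(K_j,E_j)\le\psi(\e_j)+o(\e_j^2)$, then, along a subsequence, $\mu_{K_j,E_j}\weakstar2\,\H^n\llcorner S$ for some $S\in\M$ with $q(S)=q_*$.
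\end{theorem}

\begin{remark}
Theorems \ref{thm exp} and \ref{thm sel} prove the first half of the principle in \cite[Example 1.3]{KMS1}. The second half predicts that smooth minimizers are ranked by $\int_S|{\rm II}_S|^2$. Theorem \ref{thm smooth} shows that they are ranked by $q(S)$. For example, a segment of length $d$ joining two discs of radius $\de$ has ${\rm II}_S=0$ and $q(S)=(d^3/3+2\de d^2)^{-1}$.

Under \eqref{noloop}, the theorems cover all cases with $n\le6$. If $n\ge7$, $L=0$ and some minimizer is singular, we only obtain $\psi(\e)=2\ell+o(\sqrt\e)$.
\end{remark}

\noindent{\bf Earlier work}: Generalized minimizers are studied further in \cite{KMS2,KMS3}. Maggi, Novack and Restrepo \cite{MNR1} prove their sharp regularity in a measure theoretic formulation, whose relaxation is treated in \cite{No1}. Novack \cite{No2} describes planar wet partitions and their curvilinear triangles. Bevilacqua, Stuvard and Velichkov \cite{BSV} treat small volumes for planar wires, and Wellington \cite{We} proves convergence at leading order for wet foams.

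The closest work is the preprint \cite{MNR2}, announced in \cite{MNR1} as containing sharp convergence theorems and a proof of the wetting conjecture, namely that the singularities of the limit are approached by liquid. We have not been able to consult its full text, and we claim no priority for qualitative wetting or for the planar case. Our contribution is the sharp asymptotics in every dimension, with the selection rules and \eqref{equi}, for all almost minimizers.

\medskip\noindent{\bf Proofs}: In Section \ref{sec films} we encode films as partitions of the universal cover of $\Om$, following an idea of Brakke \cite{Br}. We then replace the volume constraint by a pressure term $|E|/r$. The derivative of the minimum value with respect to $1/r$ is the volume, so it suffices to show that penalized minimizers have volume $c_*r^2\H^{n-1}(Y(S))+o(r^2)$.

Section \ref{sec junction} proves this near a triple junction. The key step is a decay estimate valid at all scales down to $r$. It combines the linearization of \cite{Si2} with Simon's method of proving Schauder estimates by scaling \cite{Si3}. In Section \ref{sec lower}, a covering argument of the kind used for nodal sets \cite{HS} shows that the other singularities and the wire hold a negligible volume. A penalization as in \cite{CL} then gives the lower bound along arbitrary sequences. Sections \ref{sec exp} and \ref{sec smooth} complete the proofs.

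\section{Partitions, clearing out and films}\label{sec films}

\subsection{Notation and terminology} We follow \cite{AFP,Ma}, and write $\omega_k$ for the volume of the unit ball of $\R^k$. Below, $D$ is $\R^{n+1}$, a half-space, or a rescaled copy of $\Om$. Perimeters are relative to $D$. Balls are centered in $\overline D$ and may cross $\pa D$. They are taken so small, compared to the geometry of $\pa D$, that $D\cap B$ is simply connected and isoperimetric inequalities hold there with dimensional constants.

A {\bf partition} is a measurable map $u:D\to\{0\}\cup I$, with $I$ a countable set of labels. Its {\bf chambers} are the sets $U_i=\{u=i\}$, $i\in I$, and its {\bf wet set} is $E=E_u=\{u=0\}$. We call $u$ {\bf dry} if $|E_u|=0$. We ignore null sets, so that a chamber {\it meets} an open set if their intersection has positive volume. The measure
\[
\mu_u=\sum_{i\in I}\H^n\llcorner(D\cap\pa^*U_i)
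\]
is assumed finite on bounded sets. It has density $1$ on $\pa^*E$ and $2$ on interfaces between chambers, and $\nu$ denotes a unit normal to these sets. We use the following standard facts on Caccioppoli partitions \cite[Section 4.4]{AFP}.
\begin{itemize}
\item[(P1)] If the $\mu_{u_j}$ are locally bounded, then, after renaming the chambers, a subsequence converges locally in measure to a partition $u$. Moreover $\mu_u\le\liminf\mu_{u_j}$ on open sets.
\item[(P2)] For a.e.\ $s$, gluing $v$ inside $B_s$ to $u$ outside $B_s$ creates mass at most $2\,\H^n(\pa B_s\cap\{u\ne v\})$ on $\pa B_s$.
\item[(P3)] In a ball $B_\rho$, $u$ is constant off a set of volume $C\mu_u(B_\rho)^{(n+1)/n}$.
\end{itemize}

Fix $A\ge1$. A {\bf weight} is a function $a:\R^{n+1}\to[1/A,A]$ with ${\rm Lip}(a)\le A$. Constants depend only on $n$ and $A$ unless otherwise stated. Given $r>0$ and $\k\ge0$, we set
\[
\G(u;B)=\mu_u(B)+\frac1r\int_{E_u\cap B}a\,.
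\]
We call $u$ an {\bf $(r,\k)$-minimizer} in $B$ if
\[
\G(u;B)\le\G(v;B)+\k\,|\{u\ne v\}|\qquad\text{whenever }\{u\ne v\}\Subset B\,.
\]
Here $v$ may use new labels, and is free on $\pa D$. For $r=0$ we require $u$ and $v$ to be dry and drop the integral. A $(0,0)$-minimizer is called a {\bf dry minimizer}. Rescaling $B_\rho$ to $B_1$ turns $(r,\k)$ into $(r/\rho,\k\rho)$.

\subsection{Some preliminary results} The first lemma is a local form of an observation in \cite{MNR1}. The second is an infiltration lemma in the spirit of \cite{Le}.

\begin{lemma}\label{lem chamber}
Let $U$ be a chamber of an $(r,\k)$-minimizer in $B$, with $r>0$. If $F\Delta U\Subset B$, then
\[
P(U;B)\le P(F;B)+(A/r+\k)\,|U\setminus F|+\k\,|F\setminus U|\,.
\]
In particular, $|U\cap B_\rho(x)|\ge c\rho^{n+1}$ if $U$ meets every neighborhood of $x$, $B_\rho(x)\subset B$ and $\rho\le\min\{r,1/\k\}$.
\end{lemma}

\begin{proof}
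By submodularity of perimeter we can assume that $F\subset U$ or $F\supset U$. In the first case, make $U\setminus F$ wet. In the second, let $O$ be the union of the other chambers $U_i$. Test minimality with the chambers $(F,U_i\setminus F)$ and with the chambers $(F\setminus O,U_i)$. Neither choice enlarges the wet set, so by adding the two inequalities,
\[
2P(U)+\sum P(U_i)\le P(F)+P(F\setminus O)+\sum P(U_i\setminus F)+2\k\,|F\setminus U|\,.
\]
Iterating $P(F\setminus U_i)+P(U_i\setminus F)\le P(F)+P(U_i)$ gives $P(F\setminus O)+\sum P(U_i\setminus F)\le P(F)+\sum P(U_i)$, and the claim follows. The density estimate is then standard \cite[Theorem 21.11]{Ma}.
\end{proof}

\begin{lemma}[Clearing out]\label{lem clear}
There is $\eta>0$ such that, if $u$ is an $(r,\k)$-minimizer in $B_\rho$ and $\k\rho\le\eta$, then $\G(u;B_{\rho/2})\le C\rho^n$ and the following hold.
\begin{itemize}
\item[(i)] If $|B_\rho\cap\{u\ne1\}|\le\eta\rho^{n+1}$, then $u=1$ in $B_{\rho/2}$.
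\item[(ii)] If $|B_\rho\cap\{u\notin\{1,2\}\}|\le\eta\rho^{n+1}$ and $r\le\eta\rho$, then only $U_1$ and $U_2$ can meet $B_{\rho/2}$, and $|E\cap B_{\rho/2}|\le r^{n+1}e^{-c\rho/r}$.
\end{itemize}
\end{lemma}

\begin{proof}
Replacing $u$ by $1$ in $B_s$ gives the energy bound. With $m(s)=|B_s\cap\{u\ne1\}|$, it also gives $P(U_1;B_s)\le2m'+\k m$. By isoperimetry $m^{n/(n+1)}\le Cm'$, and (i) follows.

For (ii), let $V=\{u\notin\{0,1,2\}\}$ and $m(s)=|B_s\cap(V\cup E)|$. Give $B_s\cap(V\cup E)$ to $U_1$, or else to $U_2$. Inside $B_s$ these competitors have energies $2P(U_2;B_s)$ and $2P(U_1;B_s)$. Averaging, we get
\[
P(V;B_s)+\frac{|E\cap B_s|}{Ar}\le2m'+\k m\,,\qquad\text{hence}\qquad\min\Big\{m^{n/(n+1)},\frac mr\Big\}\le Cm'\,.
\]
As long as $m\ge r^{n+1}$, the first term is the minimum. Thus $m(3\rho/4)\le r^{n+1}$, and then $m(5\rho/8)\le r^{n+1}e^{-c\rho/r}$. If $r=0$ we are done. If $r>0$, the density estimate of Lemma \ref{lem chamber} excludes a third chamber from $B_{\rho/2}$.
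\end{proof}

\begin{lemma}\label{lem conv}
Let $u_j$ be $(r_j,\k_j)$-minimizers in $B$, with $r_j\to r\in[0,\infty)$, $\k_j\to0$, converging weights, and smoothly converging domains. Then a subsequence converges as in {\rm(P1)} to an $(r,0)$-minimizer $u$, and $\mu_{u_j}\weakstar\mu_u$ in $B$.
\end{lemma}

\begin{proof}
Compactness follows from the energy bound, which also shows that $u$ is dry if $r=0$. Let $v$ be a competitor for $u$. Transport $v$ to the domain of $u_j$ by diffeomorphisms tending to the identity, and glue it to $u_j$ along a generic sphere $\pa B_s$ enclosing $\{u\ne v\}$. By (P2), along a subsequence, $\limsup\G(u_j;B_s)\le\G(v;B_s)$. Lower semicontinuity gives the minimality of $u$, and the choice $v=u$ gives the convergence of the measures.
\end{proof}

\subsection{Dry minimizers}\label{sec dry} Write $x=(x',z)\in\R^2\times\R^{n-1}$. Let $e_1,e_2,e_3\in\R^2$ be unit vectors with zero sum, and let $n_k$ be $e_k$ rotated by $90^\circ$. The half-hyperplanes $H_k=\{(te_k,z):t>0\}$ bound three wedges, which form a partition $\Y$ with labels $1,2,3$. A {\bf $Y$-partition} is an isometric image of $\Y$, and its {\bf axis} is the image of $\{x'=0\}$. We set $\Y_y=\Y(\cdot-y)$.

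For a $Y$-partition $Z$, let $h(y,\rho;Z)$ be the least $t\ge0$ such that $u=Z$ at the points of $B_\rho(y)$ whose distance from the interfaces of $Z$ exceeds $t$. Let $h(y,\rho)$ be the minimum over all $Z$ whose axis contains $y$. By Lemma \ref{lem clear}(i), bounds on $h$ for a limit of minimizers are inherited by the sequence, in smaller balls and up to $o(1)$.

We use Simon's regularity theorem \cite{Si2} (see also \cite{CES}). {\it A stationary integral $n$-varifold in a ball which is close enough to $H_1\cup H_2\cup H_3$, taken with multiplicity one, consists in any given smaller concentric ball of three $C^{1,\alpha}$ hypersurfaces meeting at $120^\circ$ along a common boundary. The $C^{1,\alpha}$ norms are bounded, and the $C^1$ distance from the cone tends to zero with the varifold distance.} If $u$ is a dry minimizer, then $\mu_u/2$ is the mass of a stationary integral varifold. By Lemma \ref{lem conv} we obtain $\eta_0>0$ with the following property.
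\begin{itemize}
\item[(S)] If $u$ is a dry minimizer in $B_\rho(x)\subset D$ and $h(x,\rho)\le\eta_0\rho$, then in $B_{\rho/2}(x)$ it has three chambers, separated by three such hypersurfaces. Their common boundary $\Gamma$ meets $B_{\rho/8}(x)$, and $h(y,s)\le Cs\,(s/\rho)^\alpha$ for $y\in\Gamma\cap B_{\rho/4}(x)$ and $s\le\rho/4$.
\end{itemize}

Let $u$ be a dry minimizer. We call $x\in\overline D$ a {\bf two-chamber point} if at most two chambers meet some neighborhood of $x$. We call $x\in D$ a {\bf $Y$-point} if $h(x,\rho)=o(\rho)$ for some three labels. All other points are {\bf bad}. By (S) and Lemma \ref{lem clear}(ii), the $Y$-points form an $(n-1)$-manifold of class $C^{1,\alpha}$, and the bad set is closed. Moreover, along a converging sequence of dry minimizers, limits of bad points are bad.

\begin{lemma}\label{lem bad}
The bad set of a dry minimizer is $\H^{n-1}$-negligible. It is empty if $n\le6$ and there are no $Y$-points.
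\end{lemma}

\begin{proof}
Blow-ups are dry minimizers in $\R^{n+1}$ or in a half-space $H$. In the second case, the even reflection is a dry minimizer in $\R^{n+1}$. At a $Y$-point of the reflection lying on $\pa H$, the axis is orthogonal to $\pa H$, because each wedge is symmetric. Such points are therefore $\H^{n-1}$-negligible, and they are limits of $Y$-points in $H$. In $\R^{n+1}$, the monotonicity formula shows that blow-ups are cones.

Suppose that the bad set has positive $\H^{n-1}$-measure. We apply Federer's dimension reduction \cite[Appendix A]{Si1}: we blow up at points of positive upper $\H^{n-1}_\infty$-density of the bad set, reflecting if necessary. We end with a cone which is invariant along $\R^{n-1}$ and has a bad point at the origin. Its cross-section is a minimizing partition of $\R^2$ into sectors. No sector has angle less than $120^\circ$, for otherwise its sides could be pinched together. So there are at most two sectors, or the cone is a $Y$-partition. This is a contradiction.

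Now let $n\le6$, and suppose that there is a bad point but no $Y$-point. By (S), blow-ups have no $Y$-points. Blowing up repeatedly at bad points, we reach a cylinder over a cone in $\R^{m+1}$, $2\le m\le n$, whose only bad point is the origin. Away from the origin the interface is locally an area minimizing boundary, hence smooth. Its link is a closed embedded minimal hypersurface of $\mathbb S^m$. Any two such hypersurfaces intersect \cite{Fr}, so the link is connected and there are only two chambers. This is again a contradiction.
\end{proof}

\subsection{Films} Let $p:\tilde\Om\to\Om$ be the universal cover, with deck group $\Pi$. Call $\phi\in\Pi$ {\bf forbidden} if a path from $x$ to $\phi x$ projects to a loop freely homotopic to an element of $\C$. A {\bf film} is a partition $u:\tilde\Om\to\{0\}\cup I$, together with an action of $\Pi$ on $I$, such that $u(\phi x)=\phi u(x)$ (with $\phi0=0$) and no forbidden element fixes a label. The set $E_u$ and the measure $\mu_u$ descend to $\Om$, where we regard them from now on.

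For a small ball $B$, we identify $\Om\cap B$ with one of its lifts. {\it Every} modification of $u$ in $\Om\cap B$ extends equivariantly to a film, new labels being given free orbits. Thus minimizers among films are local minimizers in the sense above.

Let $\chi_u(x,y)=1$ if $u(x)=u(y)\ne0$, and $\chi_u(x,y)=0$ otherwise. Fix $\zeta>0$ on $\tilde\Om$ with $\int\zeta\le1$ and $\sum_\phi\zeta(\phi x)\le1$, and set
\[
d(u,v)=\iint|\chi_u-\chi_v|\,\zeta(x)\zeta(y)\,dx\,dy\,.
\]
Then $d(u,v)=0$ exactly when $u$ and $v$ have the same chambers. A modification above a set $F\subset\Om$ moves a film by at most $2|F|$.

\begin{lemma}\label{lem films}
{\rm(i)} Films $u_j$ with $\sup\mu_{u_j}(\Om)<\infty$ subconverge, as in {\rm(P1)} and for $d$, to a film.

{\rm(ii)} For every $(K,E)\in\KK$ there is a film with $E_u=E$ and $\mu_u\le\mu_{K,E}$.

{\rm(iii)} The minimum of $\mu_u(\Om)$ among dry films is $2\ell$. If $u$ attains it, then $S_u=\Om\cap\spt\mu_u$ is bounded and belongs to $\M$, $\mu_u=2\,\H^n\llcorner S_u$, and $Y(S_u)$ is the set of $Y$-points of $u$. Every element of $\M$ arises in this way.
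\end{lemma}

\begin{proof}
(i) Apply (P1) on $\tilde\Om$ and discard the null chambers of the limit $u$. Then $\chi_{u_j}\to\chi_u$ locally in measure. So $\chi_u$ is $\Pi$-invariant, and $\Pi$ permutes the chambers of $u$. For forbidden $\phi$, the identity $\chi_{u_j}(x,y)\,\chi_{u_j}(x,\phi y)=0$ passes to the limit, so $\phi$ fixes no chamber.

(ii) Take as chambers the components of $p^{-1}(\Om\setminus(K\cup E))$. If a forbidden element fixed one of them, some loop avoiding $K\cup E$ would be homotopic to an element of $\C$. This loop can be taken smooth and embedded,\footnote{For $n\ge2$ use general position. For $n=1$, enclose the loop in a compact connected subsurface of $\Om\setminus(K\cup E)$, and fill the holes that miss $W$. The interior of the resulting surface $N\subset\Om$ is isotopic to the plane punctured at one point of $W$ in each remaining hole. There the loop is homotopic to an embedded one. So the same holds in $N$, and the embedded loop can be pushed off the filled discs.} which is a contradiction. The reduced boundaries of the chambers lie above $K$. A point belongs to at most two of them, and to at most one if it lies above $\pa^*E$.

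(iii) By (i) and (ii) a minimizer $u$ exists, and $\mu_u(\Om)\le2\ell$. By (P3) and Lemma \ref{lem clear}(i), $\mu_u(B_\rho(x))\ge c\rho^n$ for $x\in\spt\mu_u$ and small $\rho$. Hence $S_u$ is bounded and $\mu_u=2\,\H^n\llcorner S_u$. Since $u$ is locally constant off $S_u$, a loop of $\C$ avoiding $S_u$ would produce a label fixed by a forbidden element. So $S_u$ is spanning and $\mu_u(\Om)=2\ell$. The description of $Y(S_u)$ follows from (S), and the last assertion follows from (ii).
\end{proof}

\section{Wet sheets and wet junctions}\label{sec junction}

In this section $r>0$ and all balls are contained in $D$.

\subsection{Flat sheets are dry}

\begin{lemma}\label{lem sheet}
There is $\eta>0$ with the following property. Let $u$ be an $(r,\k)$-minimizer in $B_\rho$, equal to $1$ on $\{x_{n+1}<-t\}$ and to $2$ on $\{x_{n+1}>t\}$, where $t+r+\k\rho^2\le\eta\rho$. Then in $B_{\rho/32}$ the partition is dry, and it has two chambers, separated by the graph of a function $w$. This graph has mean curvature bounded by $\k$, and
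\[
|\nabla w|+\rho^{1/4}[\nabla w]_{C^{1/4}}\le C\,(t/\rho+\k\rho)\,.
\]
\end{lemma}

\begin{proof}
Let $\rho=1$. By Lemma \ref{lem clear}(ii), only $U_1$ and $U_2$ meet $B_{1/2}$, and $m=|E\cap B_{1/2}|\le r^{n+1}e^{-c/r}$.

\step{one} We show that $\pa U_1$ and $\pa U_2$ are graphs. Let $F\Delta U_1\Subset B_s(x)\subset B_{1/4}$, and pick $s'\in(s,2s)$ with $\H^n(E\cap\pa B_{s'}(x))\le m/s$. In $B_{s'}(x)$, test minimality with the dry partitions $(F,F^c)$ and $(U_2^c,U_2)$. Adding the two inequalities, we find that the difference $P(U_1;B_s(x))-P(F;B_s(x))$ is at most $2m/s+C\k s^{n+1}$. Together with Lemma \ref{lem chamber}, this bounds it by
\[
Cs^n\Big(\min\Big\{\frac sr\,,\ e^{-c/r}\Big(\frac rs\Big)^{n+1}\Big\}+\k s\Big)\le C\,\big(e^{-c'/r}+\k\big)\,s^{n+1/2}\,.
\]
The same holds for $U_2$. By Tamanini's theorem \cite{Ta}, a set which satisfies such a bound with a small constant, and is close in $L^1$ to a half-space, is bounded in a smaller ball by a graph with small $C^{1,1/4}$ norm. So in $B_{1/8}$ the boundaries of $U_1$ and $U_2$ are the graphs of such functions $w_1\le w_2$.

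\step{two} We show that $g=w_2-w_1$ vanishes. On $\{g>0\}$ the two graphs can be varied independently, and each has mean curvature within $\k$ of $a/r$. Subtracting the two equations gives
\[
\Div(\mathbf A\nabla g)\ge\frac1{Ar}\qquad\text{on }\{g>0\}\,,
\]
with $\mathbf A$ uniformly elliptic. Hence $g$ is a non-negative subsolution. Testing with $\varphi^2g$ gives $\int\varphi^2g\le Cr\int|\nabla\varphi|^2g^2$.

Fix $x_0\in B^n_{1/16}$ and let $G(s)=\sup_{B^n_s(x_0)}g$. By the local maximum principle,
\[
G(s/4)\le Cs^{-n}\int_{B^n_{s/2}(x_0)}g\le C\,r\,G(s)^2/s^2\,.
\]
So $b(s)=rG(s)/s^2$ satisfies $b(s/4)\le Cb(s)^2$. Since $b(1/32)\le Cr$ is small, $b(s)\to0$ along a sequence, and $g(x_0)=0$. The common graph has mean curvature bounded by $\k$, and the estimate follows from Schauder theory for equations in divergence form.
\end{proof}

\subsection{Triple junctions} The rest of this section proves the following result.

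\begin{proposition}\label{prop junction}
Let $u_j$ be $(r_j,\k_j)$-minimizers in $B_1$, with wet sets $E_j$. Suppose that $r_j\to0^+$, $\k_j\to0$, the weights tend to $1$ uniformly, and $h_j(0,1;\Y)\to0$. Then
\[
r_j^{-2}\,|E_j\cap B_{1/16}|\to c_*\,\omega_{n-1}\,16^{1-n}\,.
\]
\end{proposition}

The junction at scale $r$ is represented by the set
\[
\Sigma=\{y:\text{$U_1$, $U_2$ and $U_3$ all meet $B_{Mr}(y)$}\}\,,
\]
where $M$ is the constant in the next lemma.

\begin{lemma}[No holes]\label{lem holes}
There is $M$ such that, if $u$ is an $(r,\k)$-minimizer in $B_\rho(x)$ with $h(x,\rho)\le\eta_0\rho$, $\rho\ge Mr$ and $\k\rho\le1/M$, then $B_\rho(x)$ contains a point of $\Sigma$.
\end{lemma}

\begin{proof}
Choose $\theta\le1/8$ with $C(2\theta)^{1+\alpha}<\eta_0\theta$, where $C$ is as in (S). If $M$ is large, there is $x_1\in B_{\rho/2}(x)$ with $h(x_1,\theta\rho)\le\eta_0\theta\rho$. Indeed, a sequence of counterexamples with $M\to\infty$ would converge to a dry minimizer, for which (S) provides such a point. Now iterate until the radius drops below $Mr$. The last ball meets all three chambers, so its center belongs to $\Sigma$.
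\end{proof}

We record two facts. The first follows from Lemma \ref{lem sheet}, and the second is elementary geometry.
\begin{itemize}
\item[(H1)] If $h(x,\rho;Z)\le t$, $x$ is on the axis of $Z$, and $\k\rho$ is small, then $(\Sigma\cup E)\cap B_{\rho/2}(x)$ lies within $C(t+r)$ of that axis.
\item[(H2)] If $h(x,\rho;Z)$ and $h(x,\rho;Z')$ are at most $t$, and both axes meet $B_{\rho/2}(x)$, then $Z$ and $Z'$ differ by an isometry that moves the points of $B_\rho(x)$ by at most $Ct$.
\end{itemize}

\subsection{Decay of the height} Fix $\beta=1/10$.

\begin{lemma}\label{lem decay}
In the setting of Proposition \ref{prop junction} there is $N$ such that, for large $j$,
\[
h_j(y,\rho)\le N\big(r_j^{1-\beta}\rho^\beta+\rho^{1+\beta}\big)\qquad\text{for }y\in\Sigma_j\cap B_{1/4}\,,\ r_j\le\rho\le1/8\,.
\]
\end{lemma}

\begin{proof}
{\it Step one}: We show that $h_j(y_j,\rho_j)=o(\rho_j)$ whenever $y_j\in\Sigma_j\cap B_{1/2}$, $\rho_j\le1/4$ and $\rho_j/r_j\to\infty$.

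Otherwise, along a subsequence, $h_j(y_j,\rho_j)\ge\eta\rho_j$ for some $\eta\in(0,\eta_0)$. Increasing $\rho_j$, we can also assume that $h_j(y_j,\rho)\le\eta\rho$ for $2\rho_j<\rho\le1/4$. By (H1), $y_j$ approaches the axis of $\Y$, so $\rho_j\to0$. The blow-ups at $y_j$ at scale $\rho_j$ subconverge to a dry minimizer in $\R^{n+1}$ with $h(0,R)\le\eta R$ for all $R>2$. By Lemma \ref{lem clear}(ii), the origin is not a two-chamber point of the limit. Hence (S) gives $h(0,2)\le CR^{-\alpha}$ for all large $R$, that is, $h(0,2)=0$. This contradicts $h_j(y_j,\rho_j)\ge\eta\rho_j$.

\step{two} We choose the worst scale. Let $b(y)=1/2-|y|$ and
\[
N_j=\sup\Big\{\frac{h_j(y,\rho)}{r_j^{1-\beta}\rho^\beta+b(y)^{-\beta}\rho^{1+\beta}}:y\in\Sigma_j\cap B_{1/2}\,,\ r_j\le\rho\le\frac{b(y)}2\Big\}\,.
\]
This is finite because $h\le\rho$. Suppose that $N_j\to\infty$ along a subsequence, and pick $(y_j,\rho_j)$ realizing at least $N_j/2$. Rescale $B_{\rho_j}(y_j)$ to $B_1$, keeping the same names for the rescaled objects. After an isometry, $\de_j:=h_j(0,1)=h_j(0,1;\Y)$.

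With $R_j=b(y_j)/\rho_j$ we have $1\ge\de_j\ge\frac12N_j(r_j^{1-\beta}+R_j^{-\beta})$ and $\k_j\le1/R_j$. Thus $r_j\to0$ and $R_j\to\infty$. Using step one, we get
\begin{equation}\label{small}
\de_j\to0\,,\qquad r_j^{1-\beta}+\k_j=o(\de_j)\,.
\end{equation}
By the definition of $N_j$,
\[
h_j(y,\rho)\le4\de_j(\rho^\beta+\rho^{1+\beta})\qquad\text{for }y\in\Sigma_j\cap B_{R_j/2}\,,\ r_j\le\rho\le R_j/4\,.
\]
Applying (H2) on dyadic scales from $1$ upwards gives
\begin{equation}\label{up}
h_j(0,R;\Y)\le C\de_jR^{1+\beta}\qquad\text{for }1\le R\le R_j/4\,.
\end{equation}

From now on $R$ is arbitrary but fixed, $j$ is large, and constants may depend on $R$. By \eqref{up} and (H1), $\Sigma_j\cap B_R$ lies within $C\de_j$ of the axis. Conversely, by Lemma \ref{lem holes}, each point of the axis in $B_R$ lies within $C\de_j$ of $\Sigma_j$. In particular, $h_j(y,1;\Y_y)\le C\de_j$ for $y\in\Sigma_j\cap B_R$. We now apply (H2) on dyadic scales from $1$ downwards. The rotations accumulated down to scale $\rho$ add up to at most $C\de_j\rho^{\beta-1}$, so
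\begin{equation}\label{down}
h_j(y,\rho;\Y_y)\le C\de_j\rho^\beta\qquad\text{for }y\in\Sigma_j\cap B_R\,,\ r_j\le\rho\le1\,.
\end{equation}

\step{three} Let $\nu_z$ be the component of $\nu$ along the axis. We show that, for small $\tau>0$,
\begin{equation}\label{noconc}
\frac{|E_j\cap B_R|}{r_j}=o(\de_j)\,,\qquad\int_{B_R\cap\{|x'|<\tau\}}|\nu_z|\,d\mu_{u_j}\le C\de_j\tau^\beta+o(\de_j)\,.
\end{equation}
Let $s_j=\de_j^{1+\beta}$. Then $r_j=o(s_j)$, $s_j=o(\de_j)$, and $\de_j\rho^\beta=o(\rho)$ uniformly for $\rho\ge s_j$. By \eqref{down} and (H1), two points of $\Sigma_j\cap B_{2R}$ at distance $\rho\ge s_j$ have $x'$-components at distance at most $\rho/2$. So, for $s_j\le\rho\le1$, this set is covered by $C\rho^{1-n}$ balls of radius $\rho$. By Lemma \ref{lem clear},
\begin{equation}\label{tube}
\G\big(u_j;B_R\cap\{\dist(\cdot,\Sigma_j)<2\rho\}\big)\le C\rho\,.
\end{equation}

Let $x\in B_R$ satisfy $\rho\le\dist(x,\Sigma_j)<2\rho$, where $s_j\le\rho\le1/4$. Take $y\in\Sigma_j$ with $|x-y|<2\rho$. Then $x$ is at distance at least $\rho/2$ from the axis of $\Y_y$. Otherwise \eqref{down} and Lemma \ref{lem holes} would give a point of $\Sigma_j$ in $B_\rho(x)$. By \eqref{down} and Lemma \ref{lem sheet}, $u_j$ is dry near $x$, and $|\nu_z|\le C\de_j\rho^{\beta-1}$ there.

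Together with (H1), this shows that $E_j\cap B_R$ lies within $s_j$ of $\Sigma_j$. By \eqref{tube}, the region within $s_j$ of $\Sigma_j$ has energy $O(s_j)$. Each dyadic layer with $s_j\le\rho\le2\tau$ contributes at most $C\de_j\rho^\beta$ to the integral. Summing gives \eqref{noconc}.

\step{four} We linearize. By \eqref{up} and Lemma \ref{lem sheet}, away from the axis the interfaces are graphs $(te_k+w_{j,k}(t,z)\,n_k,\,z)$ over $H_k$. By \eqref{small}, along a subsequence, $w_{j,k}/\de_j\to v_k$ in $C^1_{\rm loc}(\{t>0\})$. The functions $v_k$ are harmonic, and they grow at most like $|(t,z)|^{1+\beta}$ at infinity.

Given $z$, pick $y_j\in\Sigma_j$ within $C\de_j$ of $(0,z)$, and let $\xi(z)$ be a limit point of $y_j'/\de_j$. By \eqref{down},
\[
|v_k(t,\tilde z)-\xi(z)\cdot n_k|\le C\,|(t,\tilde z-z)|^\beta\qquad\text{for $(t,\tilde z)$ near $(0,z)$}\,.
\]
So $v_k$ is continuous up to $\{t=0\}$, with boundary values $\xi\cdot n_k$, and $|\nabla v_k|\le Ct^{\beta-1}$ near $\{t=0\}$. These boundary values determine $\xi(z)$, so the whole sequence $y_j'/\de_j$ converges. Also $\xi(0)=0$, because $0\in\Sigma_j$. Since $\sum n_k=0$, the function $\sum v_k$ vanishes on $\{t=0\}$. By odd reflection and Liouville's theorem, $\sum v_k=3\lambda t$ for some $\lambda\in\R$.

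Next fix $e\in\R^2$ and $\varphi\in C^\infty_c([0,\infty)\times\R^{n-1})$, independent of $t$ for small $t$. Let $X(x)=\varphi(|x'|,z)\,e$. Deforming $u_j$ along $X$, we obtain from minimality
\[
\Big|\int\big(\Div X-\nu\cdot\nabla X\,\nu\big)\,d\mu_{u_j}+\frac1{r_j}\int_{E_j}\Div(a_jX)\Big|\le C\k_j\,.
\]
The right-hand side and the second integral are $o(\de_j)$, by \eqref{small} and \eqref{noconc}. On $\{|x'|<\tau\}$, with $\tau$ small, the first integrand is bounded by $C|\nu_z|$. On the rest of the $k$-th graph it equals
\[
(e\cdot e_k)\,\pa_t\varphi+(e\cdot n_k)\,\nabla w_{j,k}\cdot\nabla\varphi+O_\tau(\de_j^2)\,,
\]
and the area element is $1+O_\tau(\de_j^2)$. The terms containing $\pa_t\varphi$ cancel, because $\sum e_k=0$. Divide by $\de_j$, and let first $j\to\infty$ and then $\tau\to0$. By \eqref{noconc}, the function $v_e=\sum(e\cdot n_k)\,v_k$ satisfies
\[
\int_{\{t>0\}}\nabla v_e\cdot\nabla\varphi=0\,.
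\]
Our test functions are $C^1$-dense among those that are even in $t$. So the even reflection of $v_e$ is harmonic. By Liouville's theorem it is affine, hence independent of $t$, and thus $v_e=\frac32\,e\cdot\xi(z)$. Therefore $\xi$ is linear. Since $v_k=\frac13\sum_lv_l+\frac23v_{n_k}$, we conclude that
\[
v_k(t,z)=\xi(z)\cdot n_k+\lambda t\,.
\]

\step{five} These functions are the normal components of an infinitesimal rotation $\mathbf R$ of $\R^{n+1}$. Let $Z_j$ be the image of $\Y$ under $\exp(\de_j\mathbf R)$. In $B_1\cap\{|x'|\ge\tau\}$, the interfaces of $u_j$ and $Z_j$ are within $o(\de_j)$ of each other. The rest of $B_1$ is covered by finitely many balls $B_{3\tau}(y_j)$, with $y_j\in\Sigma_j$ as in step four. In each of these balls, $u_j$ agrees with $\Y_{y_j}$ up to height $C\de_j\tau^\beta$, by \eqref{down}. In turn, $\Y_{y_j}$ agrees with $Z_j$ up to height $C\de_j\tau+o(\de_j)$. Hence
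\[
\de_j=h_j(0,1)\le h_j(0,1;Z_j)\le C\de_j\tau^\beta+o(\de_j)\,,
\]
which is false for small $\tau$. So $N_j$ is bounded, and the lemma follows.
\end{proof}

\subsection{Entire solutions} Let $\mathcal Y(C_0)$ be the class of $(1,0)$-minimizers in $\R^{n+1}$, with weight $1$, having the following property: for each $z\in\R^{n-1}$ there is $y(z)\in\R^2\times\{z\}$ such that
\[
h(y(z),R;\Y_{y(z)})\le C_0R^\beta\qquad\text{for all }R\ge1\,.
\]
By (H1), the slice of $E$ at height $z$ lies within a bounded distance of $y(z)$. By (H2), $|y(z)-y(0)|\le C(1+|z|)$. So the elements of $\mathcal Y(C_0)$ with $y(0)=0$ form a compact class.

\begin{lemma}\label{lem entire}
Let $Q_R=(-R^3,R^3)^{n-1}$. Then $|E_u\cap(\R^2\times Q_R)|/|Q_R|\to c_*$ as $R\to\infty$, uniformly for $u\in\mathcal Y(C_0)$. (For $n=1$ this means $|E_u|=c_*$.)
\end{lemma}

\begin{proof}
{\it Step one}: Let $n=1$. By Lemma \ref{lem chamber}, the chambers are locally finite in number and have $C^1$ boundaries \cite[Chapters 26 and 28]{Ma}. They minimize perimeter under enlargement, so their components are convex. Where the boundary of a chamber touches no other chamber, it has curvature $1$.

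There is no bounded component. If one shared a segment with another chamber, merging the two would lower the energy. Otherwise it would touch other chambers at finitely many points only, so it would be a unit disc. Making it wet would then change the energy by $\pi-2\pi<0$.

By Lemma \ref{lem sheet}, outside a large disc $u$ is dry and its interface consists of three half-lines, with directions $e_1,e_2,e_3$. So there are exactly three chambers, all convex. The closures of any two of them intersect in a convex set, which must be a half-line. Thus the boundary of each chamber consists of two half-lines, joined by an arc of curvature $1$ that turns by $\pi/3$. Hence $E$ is congruent to $\Delta_1$, and $|E|=c_*$.

\step{two} Let $n\ge2$ and $y(0)=0$. Let $T_R=\{x':x'\cdot e_k<R\text{ for }k=1,2,3\}$. We show that
\begin{equation}\label{tilt}
\int_{T_R\times Q_R}|\nu_z|^2\,d\mu_u\le CR^{-2/5}\,|Q_R|\,.
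\end{equation}
We have $h(0,CR^3;\Y)\le CR^{3/10}$. By Lemma \ref{lem sheet}, near the collar $(T_{2R}\setminus T_R)\times Q_R$ the partition is dry. Its interface there consists of three graphs $w_k$ with $|w_k|+R|\nabla w_k|\le CR^{3/10}$. The energy of $u$ in the collar is at least $6R|Q_R|$.

Let $f(z)$ be the planar energy in $T_R$ of the slice $u(\cdot,z)$. By the coarea formula,
\[
\G(u;T_R\times Q_R)-\int_{Q_R}f=\int_{T_R\times Q_R}\Big(1-\sqrt{1-|\nu_z|^2}\Big)\,d\mu_u\ge\frac12\int_{T_R\times Q_R}|\nu_z|^2\,d\mu_u\,.
\]
Choose $z_0$ such that $f(z_0)$ is at most the average of $f$ on $Q_R$. Define a competitor by $u(x',z_0)$ in $T_R\times Q_R$. In the collar, use the graphs that interpolate linearly in $t$ between $w_k(R,z_0)$ and $w_k(2R,z)$. Their slopes are at most $CR^{-7/10}$, so they cost at most $(6R+CR^{-2/5})|Q_R|$. The mismatch on $T_{2R}\times\pa Q_R$ costs at most $CR^2\,\H^{n-2}(\pa Q_R)\le C|Q_R|/R$. Minimality now gives \eqref{tilt}.

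\step{three} Let $u\in\mathcal Y(C_0)$ satisfy $\nu_z=0$. Then $u$ is independent of $z$. Comparison in long cylinders shows that its slice is a planar minimizer, and this slice has wet area $c_*$ by step one.

We now use the compactness of the class and the lower semicontinuity of $\int|\nu_z|\,d\mu_u$. For every $\de>0$, they provide $R_1$ and $\de_1>0$ such that
\[
\int_{B_{R_1}(y(z))}|\nu_z|^2\,d\mu_u\le\de_1\quad\Longrightarrow\quad\Big|\,\big|E\cap\big(\R^2\times(z+(0,1)^{n-1})\big)\big|-c_*\Big|\le\de\,.
\]
By \eqref{tilt} and Chebyshev's inequality, the hypothesis holds for all $z\in Q_R$ except for a fraction that tends to zero as $R\to\infty$. The volume on the right is bounded for every $z$. Averaging over $z$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop junction}]
Let $y\in\Sigma_j\cap B_{1/5}$ and let $\sigma>0$ be small. By Lemma \ref{lem decay} and (H2), the optimal $Y$-partitions at $y$ at the scales $Rr_j$ and $\sigma$ differ by an angle at most $CN(R^{\beta-1}+\sigma^\beta)$, provided that $r_j\le Rr_j\le\sigma$. At any fixed scale, the optimal one approaches $\Y_y$ as $j\to\infty$, uniformly in $y$. Letting $\sigma\to0$ slowly, we find $\theta_j\to0$ such that
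\begin{equation}\label{micro}
h_j(y,Rr_j;\Y_y)\le C\,(R^\beta+\theta_jR)\,r_j\qquad\text{for }1\le R\le\frac1{8r_j}\,.
\end{equation}
Here and below, constants may depend on $N$.

Given $|z|\le1/8$, let $\rho$ be the distance from $\Sigma_j\cap B_{1/5}$ to $\R^2\times\{z\}$. By Lemma \ref{lem holes}, $\rho=o(1)$. Take $y\in\Sigma_j$ almost realizing this distance. If $\rho/r_j$ were large, \eqref{micro} would let us apply Lemma \ref{lem holes} in $B_{\rho/2}((y',z))$ and find a closer point. So $\rho\le Cr_j$, and \eqref{micro} also holds, with adjusted constants, at the point $y_j(z)=(y',z)$.

By (H1), the slice of $E_j\cap B_{1/2}$ at height $z$ lies within $Cr_j$ of $y_j(z)$. By (H2), $|y_j(z)-y_j(\tilde z)|\le C(r_j+|z-\tilde z|)$. Hence, for any $|z_j|\le1/10$, the blow-ups of $u_j$ at $y_j(z_j)$ at scale $r_j$ subconverge to an element of $\mathcal Y(C_0)$, where $C_0$ does not depend on the choice of $z_j$.

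Given $\de>0$, Lemma \ref{lem entire} therefore provides $R$ such that, for large $j$ and all $|z|\le1/10$,
\[
\Big|\,\frac{|E_j\cap B_{1/2}\cap(\R^2\times(z+r_jQ_R))|}{r_j^2\,|r_jQ_R|}-c_*\Big|\le\de\,.
\]
Since $E_j\cap B_{1/2}$ lies within $o(1)$ of the axis, we conclude by tiling the axis with translates of $r_jQ_R$.
\end{proof}

\section{The volume of liquid and the lower bound}\label{sec lower}

\begin{proposition}\label{prop volume}
Let $a$ be a weight. Let $v_j$ be films that are $(r_j,2)$-minimizers in all small balls, with $r_j\to0^+$. Suppose that $|E_{v_j}|\to0$, $\mu_{v_j}(\Om)\to2\ell$, and $v_j$ converges to a film $u$. Then the sets $E_{v_j}$ are uniformly bounded for large $j$, $\H^{n-1}(Y(S_u))<\infty$, and
\[
\lambda_j:=r_j^{-2}\,1_{E_{v_j}}dx\weakstar c_*\,a^{-2}\,\H^{n-1}\llcorner Y(S_u)\qquad\text{in }\R^{n+1}\,.
\]
\end{proposition}

\begin{proof}
{\it Step one}: The film $u$ is dry and has energy $2\ell$. Since the total masses converge, $\mu_{v_j}(\Om\setminus B_R)\to0$ for large $R$. By (P3) and Lemma \ref{lem clear}(i), $E_{v_j}\subset B_{R+1}$ for large $j$.

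Near a two-chamber point of $u$ we have $\lambda_j\to0$, by Lemma \ref{lem clear}(ii). Now let $x$ be a $Y$-point. We apply Proposition \ref{prop junction} and a diagonal argument, after rescaling and dividing both $a$ and $r_j$ by $a(x)$. This gives
\begin{equation}\label{dens}
\lim_{\rho\to0^+}\limsup_{j\to\infty}\Big|\frac{\lambda_j(B_\rho(x))}{\omega_{n-1}\rho^{n-1}}-\frac{c_*}{a(x)^2}\Big|=0\,.
\end{equation}
Both observations are local. They apply equally to blow-ups of the $v_j$ that converge to a dry minimizer, provided that the rescaled $r_j$ tend to zero.

\step{two} Fix a small $\rho_0>0$. We show that
\[
\Theta_j=\sup\{\rho^{1-n}\lambda_j(B_\rho(x)):x\in\R^{n+1}\,,\ 0<\rho\le\rho_0\}
\]
is bounded. Each $\Theta_j$ is finite, because $\rho^{1-n}\lambda_j(B_\rho(x))\le C(\rho/r_j)^2$. Suppose that $\Theta_j\to\infty$, and pick $(x_j,\rho_j)$ realizing at least $\Theta_j/2$. Then $\rho_j/r_j\to\infty$.

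Rescale $B_{\rho_j}(x_j)$ to $B_1$. A subsequence converges to a dry minimizer $v$. This follows from Lemma \ref{lem conv} if $\rho_j\to0$; otherwise $v$ is a rescaling of $u$. By Lemma \ref{lem bad}, the bad points of $v$ in $\overline B_1$ are covered by finitely many open balls with radii $s_i\le1$ and $\sum s_i^{n-1}\le1/4$. These balls carry rescaled mass at most $\Theta_j/4$. The rest of $\overline B_1$ is compact and contains no bad point, so it carries bounded mass by step one. Thus $\Theta_j/2\le\Theta_j/4+C$, which is a contradiction.

\step{three} Any weak-star limit $\lambda$ of the $\lambda_j$ is finite, and satisfies $\lambda(B_\rho(x))\le C\rho^{n-1}$. So it vanishes on the bad set of $u$, by Lemma \ref{lem bad}. By step one it is concentrated on the manifold $Y(S_u)$, where \eqref{dens} identifies its density.
\end{proof}

\begin{theorem}[Lower bound]\label{thm lower}
Let $(K_j,E_j)\in\KK$ satisfy $|E_j|\to0$ and $\limsup\F(K_j,E_j)\le2\ell$. Along a subsequence, $\mu_{K_j,E_j}\weakstar2\,\H^n\llcorner S$ for some $S\in\M$ with $\H^{n-1}(Y(S))<\infty$. Moreover, for every weight $a$ (with any $A$) and all $r_j\to0^+$,
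\begin{equation}\label{lower}
\F(K_j,E_j)+\frac1{r_j}\int_{E_j}a\ge2\ell-c_*\,r_j\int_{Y(S)}\frac{d\H^{n-1}}a-o(r_j)\,.
\end{equation}
\end{theorem}

\begin{proof}
Let $u_j$ be the films given by Lemma \ref{lem films}(ii). A subsequence converges to a dry film $u$, which must have energy $2\ell$. Let $S=S_u$. Lower semicontinuity on open sets and the convergence of the total masses give $\mu_{K_j,E_j}\weakstar\mu_u=2\,\H^n\llcorner S$.

For $t>0$ set
\[
\Phi_j(t)=\min\Big\{\mu_v(\Om)+t\int_{E_v}a+d(v,u_j):v\text{ a film}\Big\}\le2\ell+d(u,u_j)\,.
\]
A minimizer $v_{j,t}$ exists by Lemma \ref{lem films}(i), and it is a $(1/t,2)$-minimizer in small balls. The function $\Phi_j$ is concave and non-decreasing, and $\Phi_j'(t)=\int_{E_{v_{j,t}}}a$ wherever it is differentiable. As $t\to\infty$, limits of $v_{j,t}$ are dry, so $\Phi_j(\infty)\ge2\ell$.

Let $t_j\to\infty$. Any limit $v$ of $v_{j,t_j}$ is dry and satisfies $\mu_v(\Om)+d(v,u)\le2\ell$. So $v$ has the same chambers as $u$, and $\mu_{v_{j,t_j}}(\Om)\to2\ell$. Proposition \ref{prop volume} applies. Since $t_j$ was arbitrary, we find that
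\[
t^2\,\Phi_j'(t)\to c_*\int_{Y(S)}\frac{d\H^{n-1}}a<\infty\qquad\text{as $j\to\infty$, uniformly for a.e. }t\ge\frac1{r_j}\,.
\]
Integrating over $(1/r_j,\infty)$ bounds $\Phi_j(1/r_j)$ from below by the right-hand side of \eqref{lower}. Testing with $v=u_j$ bounds it from above by the left-hand side.
\end{proof}

\section{Expansion and selection: Proof of Theorems \ref{thm exp} and \ref{thm sel}}\label{sec exp}

We first turn films into competitors for $\psi$.

\begin{lemma}\label{lem approx}
If $u$ is a film with $E_u$ and $\spt\mu_u$ bounded, and $|E_u|<\e$, then
\[
\psi(\e)\le\mu_u(\Om)+C\,|E_u|+C\,(\e-|E_u|)^{n/(n+1)}\,,\qquad C=C(\Om)\,.
\]
\end{lemma}

\begin{proof}
{\it Step one}: We smooth the chambers. Let $\Psi_t$ be the flow of a compactly supported field that points into $\Om$ along $\pa\Om$, lifted to $\tilde\Om$. Mollify $1_{U_i}$ at a scale much smaller than $t$, and compose with $\Psi_t$. This gives an equivariant family of smooth functions $f_i\ge0$ with $\sum f_i\le1$. Along a sequence $t\to0$ we have $f_i\to1_{U_i}$ in $L^1_{\rm loc}$, and $\limsup\int_\Om\sum|\nabla f_i|\le\mu_u(\Om)$.

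We use the coarea formula, lower semicontinuity, and the lemmas of Fatou and Sard. They give a common regular value $\theta\in(1/2,1)$ such that, along a subsequence, the total area of the sets $\{f_i=\theta\}$, projected to $\Om$, tends to $\mu_u(\Om)$. The sets $\{f_i\ge\theta\}$ are at positive distance from each other. Therefore
\[
F=\Om\setminus p\Big(\bigcup_i\{f_i\ge\theta\}\Big)
\]
is bounded and open, with smooth boundary in $\Om$. Moreover $\H^n(\Om\cap\pa F)\to\mu_u(\Om)$ and $|F|\to|E_u|$. Every loop of $\C$ meets $F$. Otherwise its lift would lie in a single set $\{f_i\ge\theta\}$, and a forbidden element would fix $i$.

\step{two} We block the loops contained in $F$. Take a cubical grid so fine that a loop in $\Om$ lying in a single cube is contractible in $\Om$. After a translation, the union $\Gamma$ of its faces satisfies $\H^n(\Gamma\cap F)\le C|F|$ and $\H^n(\Gamma\cap\pa F)=0$. For each face $\Gamma_0$, with unit normal $e$, remove from $F$ the closure of the lens
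\[
\{y+se:y\in\Gamma_0\cap F\,,\ 0<s<\tau\dist(y,\pa F\cup\pa\Gamma_0)\}\,.
\]
For small $\tau$ the lenses are disjoint, and the resulting set $F'$ belongs to $\E$. Its boundary in $\Om$ contains $\Om\cap\pa F$ and $\Gamma\cap F$, so it is spanning. The area has increased by at most $3\,\H^n(\Gamma\cap F)$, and $|F'|\to|F|$ as $\tau\to0$. Finally, add a distant ball of volume $\e-|F'|$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm exp} and \ref{thm sel}]
{\it Step one}: We show that, for every $S=S_u\in\M$,
\begin{equation}\label{upper}
\limsup_{\e\to0^+}\frac{\psi(\e)-2\ell}{\sqrt\e}\le-2\sqrt{c_*\,\H^{n-1}(Y(S))}\,.
\end{equation}
By Lemma \ref{lem approx}, it suffices to construct suitable films with wet volume $\e-\e^2$, since the errors in that lemma are then $O(\e)$. If $Y(S)=\emptyset$, open a thin lens of liquid at a regular point of $S$, at a cost $O(\e)$.

Otherwise, fix $0<L'<\H^{n-1}(Y(S))$ and $\de>0$. By (S), near each $Y$-point, $u$ is the image of $\Y$ under a $(1+\de)$-bi-Lipschitz map. To see this, straighten the junction by a shear, and then flatten each sheet in a conical neighborhood of it. By Vitali's covering theorem we find finitely many disjoint charts of this kind, containing discs $\{0\}\times\overline B{}^{n-1}_{s_i}$ of total measure $L_1\ge(1-C\de)L'$.

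In each chart, make $\Delta_r\times B^{n-1}_{s_i}$ wet. By Example \ref{ex border}, the resulting film $u_r$ satisfies
\[
\mu_{u_r}(\Om)\le2\ell-(2c_*-C\de)\,rL_1+O(r^2)\,,\qquad\big|\,|E_{u_r}|-c_*r^2L_1\big|\le C\de\,r^2L_1\,.
\]
The term $O(r^2)$ accounts for the ends of the cylinders. Choose $r$ so that $|E_{u_r}|=\e-\e^2$. Letting in turn $\e\to0$, $\de\to0$ and $L'\to\H^{n-1}(Y(S))$, we obtain \eqref{upper}.

\step{two} Let $(K_j,E_j)$ be as in Theorem \ref{thm sel}. Such sequences exist for any choice of $\e_j\to0^+$. By \eqref{upper}, Theorem \ref{thm lower} applies and provides $S\in\M$. Take $r_j=\sqrt{\e_j}$ and a constant weight $a$ in \eqref{lower}. Optimizing in $a$, we get
\[
\liminf_{j\to\infty}\frac{\F(K_j,E_j)-2\ell}{\sqrt{\e_j}}\ge\sup_{a>0}\Big(-a-\frac{c_*\H^{n-1}(Y(S))}a\Big)=-2\sqrt{c_*\,\H^{n-1}(Y(S))}\,.
\]
Comparing this with \eqref{upper} for all the elements of $\M$, we find that $L=\H^{n-1}(Y(S))<\infty$. Since the sequence $\e_j$ was arbitrary, Theorem \ref{thm exp} follows.

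\step{three} Let $L>0$, and let $m$ be a weak-star limit of $\e_j^{-1}1_{E_j}dx$. Set $a_0=\sqrt{c_*L}$, so that $\F(K_j,E_j)=2\ell-2a_0\sqrt{\e_j}+o(\sqrt{\e_j})$. Apply \eqref{lower} with $r_j=\sqrt{\e_j}$ and $a=a_0+s\varphi$, where $\varphi\in C^1_c(\R^{n+1})$ and $|s|$ is small. This gives
\[
-a_0+s\int\varphi\,dm\ge-c_*\int_{Y(S)}\frac{d\H^{n-1}}{a_0+s\varphi}=-a_0+\frac sL\int_{Y(S)}\varphi\,d\H^{n-1}+O(s^2)\,.
\]
Since $s$ can have either sign, \eqref{equi} follows.
\end{proof}

\section{The smooth case: Proof of Theorem \ref{thm smooth}}\label{sec smooth}

\begin{proof}[Proof of Theorem \ref{thm smooth}]
Let $n\le6$ and $L=0$. By Lemma \ref{lem bad}, all points are two-chamber points. So each $S\in\M$ is locally the boundary of a minimizer of the perimeter relative to $\Om$. In these dimensions, such boundaries are smooth up to $\pa\Om$ and meet it orthogonally \cite{Gr}. We now prove the expansion.

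\step{one} We compute the energy of graphs. Let $S\in\M$ be smooth. Parametrize a neighborhood of $\overline S$ in $\overline\Om$ by the normal bundle, using fibers that leave $\overline S$ orthogonally at unit speed and lie in $\pa\Om$ over $\pa S$. Let $w$ be a normal section and let $g\ge0$ be a function on $S$, both small in $C^1$. Consider the two sheets $w\pm g\,\nu_S$. This pair does not depend on the local choice of $\nu_S$.

The area of a graph is the integral of a smooth function of its height and gradient. We expand around $w$. The odd terms cancel, and the second variation formula for free boundary minimal hypersurfaces identifies the quadratic term. Thus the total area of the two sheets, and the volume between them, are respectively
\begin{equation}\label{taylor}
2\,\H^n({\rm graph}\,w)+\mathcal Q_S(g)+o(1)\,\|g\|^2_{H^1}\qquad\text{and}\qquad(2+o(1))\int_Sg\,,
\end{equation}
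where $o(1)\to0$ with the $C^1$ norms of $w$ and $g$.

Take $w=0$, and let $g$ be a small multiple of a smooth positive function. The region between the sheets contains $S$ and, by \eqref{noloop}, contains no loop of $\C$. So its boundary is spanning. By density of such functions,
\begin{equation}\label{upper2}
\psi(\e)\le2\ell+(q(S)+o(1))\,\e^2\qquad\text{for every }S\in\M\,.
\end{equation}

Now let $(K_j,E_j)\in\KK$ satisfy $|E_j|=\e_j\to0^+$ and $\limsup\F(K_j,E_j)\le2\ell$. Let $u_j\to u$ and $S=S_u$ be as in the proof of Theorem \ref{thm lower}. It remains to prove that $q(S)>-\infty$ and
\begin{equation}\label{lower2}
\F(K_j,E_j)\ge2\ell+(q(S)-o(1))\,\e_j^2\,.
\end{equation}
Indeed, \eqref{upper2} and \eqref{lower2} give the expansion, the attainment of $q_*$, and the selection rule.

\step{two} We find $\Lambda>0$ such that
\begin{equation}\label{exact}
\mu_v(\Om)+\Lambda\,|E_v|+\tfrac12\,d(v,u)\ge2\ell\qquad\text{for every film }v\,.
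\end{equation}
Let $v_\Lambda$ minimize the left-hand side. As in Section \ref{sec lower}, $v_\Lambda\to u$ and $\mu_{v_\Lambda}(\Om)\to2\ell$ as $\Lambda\to\infty$. Cover $\overline S$ by finitely many balls $B_{\rho/2}(x_i)$, with $x_i\in\overline S$ and $\rho$ small but fixed. For large $\Lambda$, Lemma \ref{lem clear} shows that these balls cover $E_{v_\Lambda}$. It also shows that $B_{3\rho}(x_i)$ meets exactly two chambers, and both of them meet $B_\rho(x_i)$.

One ball at a time, give the liquid in $B_s(x_i)$ to the better of the two chambers, as in the proof of Lemma \ref{lem clear}(ii). For a suitable $s\in(\rho/2,\rho)$, this raises the area by at most $C|E_{v_\Lambda}|/\rho$. It brings no third chamber into the other balls. We end with a dry film, at a cost $C'|E_{v_\Lambda}|$, where $C'$ is independent of $\Lambda$. If $\Lambda>C'+1$, minimality forces $v_\Lambda$ to be dry, and \eqref{exact} follows.

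\step{three} Consider the functional
\[
\mathcal J_j(v)=\mu_v(\Om)+2\Lambda\,\big||E_v|-\e_j\big|+d(v,u_j)\,.
\]
We have $\mathcal J_j(u)=2\ell+o(1)$. By \eqref{exact}, $\mathcal J_j(v)\ge2\ell+\Lambda|E_v|+\frac12d(v,u)-o(1)$. So almost minimizers satisfy $|E_v|+d(v,u)=o(1)$.

Suppose that a minimizing sequence for $\mathcal J_j$ loses volume $m$ at infinity. Since $\mu_v$ dominates the perimeter of $E_v$, it loses area at least $m^{n/(n+1)}$. For large $j$, $m$ is so small that $m^{n/(n+1)}\ge2\Lambda m$. Hence a minimizer $v_j$ exists. Moreover $v_j\to u$, $|E_{v_j}|\to0$ and $\mu_{v_j}(\Om)\to2\ell$.

The films $v_j$ are $(1,2\Lambda+3)$-minimizers with weight $1$. By Lemma \ref{lem clear}(i) they are locally constant away from $\overline S$. By Lemma \ref{lem chamber}, near $\overline S$ there are locally only two chambers, and these minimize relative perimeter up to a fixed multiple of the volume. If such a set is close in $L^1$, at a small scale, to a half-space (orthogonal to $\pa\Om$, at boundary points), then it is bounded by a $C^{1,1/2}$ graph, with uniform estimates up to $\pa\Om$ \cite{Ta,DPM}. So $v_j$ consists of two sheets $w_j\pm g_j\nu_S$ as in step one, with $w_j,g_j\to0$ in $C^1$.

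The graph of $w_j$ is isotopic to $S$. So it is spanning, and its area is at least $\ell$. By trace and interpolation inequalities, $\|g\|_{H^1}^2\le2\,\mathcal Q_S(g)+C(\int_Sg)^2$ for $g\ge0$. In particular $q(S)>-\infty$, and \eqref{taylor} gives
\[
\mu_{v_j}(\Om)\ge2\ell+(q(S)-o(1))\,|E_{v_j}|^2\,.
\]
Finally, since $|E_{v_j}|+\e_j\to0$,
\begin{align*}
\F(K_j,E_j)\ge\mathcal J_j(u_j)\ge\mathcal J_j(v_j)&\ge2\ell+(q(S)-o(1))\,|E_{v_j}|^2+2\Lambda\,\big||E_{v_j}|-\e_j\big|\\
&\ge2\ell+(q(S)-o(1))\,\e_j^2\,.
\end{align*}
This proves \eqref{lower2}.
\end{proof}

\end{document}
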